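\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cc}{\mathbf c}
\newcommand{\hh}{\mathbf h}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
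\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Expanders and Monge--Amp\`ere entropy]{Expanding K\"ahler--Ricci Solitons and the Monge--Amp\`ere Entropy of Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a relatively compact domain in a complex manifold, with a
holomorphic immersion into Euclidean space defined near its closure. We prove
Ganguly's conjecture in every dimension: $\Omega$ carries a complete nontrivial
expanding K\"ahler--Ricci soliton with complete field exactly when it is Stein
and $\Aut_0(\Omega)$ is noncompact. On such a Stein domain, every complete real
holomorphic field with noncompact flow closure is a soliton field, for every
expansion constant. No boundary regularity is assumed. The main step shows that
for each proper holomorphic action of $\Z^k$ there is a negative
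plurisubharmonic function tending to $-\infty$ along all orbits. To obtain it,
we treat the Monge--Amp\`ere capacity as an entropy and apply an argument of
Pinsker and Rokhlin--Sinai.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

An expanding K\"ahler--Ricci soliton, or \emph{expander}, on a complex manifold
consists of a K\"ahler metric $\omega$, a real holomorphic vector field $Y$ and
a constant $K>0$ such that
\begin{equation}\label{eq:soliton}
\Ric_\omega+K\omega=\Lie_Y\omega .
\end{equation}
It generates a solution of the K\"ahler--Ricci flow that moves only by dilations
and biholomorphisms. We call the expander \emph{complete} if both $\omega$ and
$Y$ are complete, and \emph{nontrivial} if $\Lie_Y\omega\not\equiv0$. Trivial
expanders are negative K\"ahler--Einstein metrics. By Mok--Yau \cite{MY}, a
bounded domain in $\C^n$ has a complete one precisely when it is pseudoconvex.

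Ganguly \cite{G1,G2} studied the nontrivial expanders on domains
$\Omega\Subset Z$ in a complex manifold $Z$ under the following assumption:
\begin{equation}\label{eq:imm}\tag{I}
\text{some neighborhood of $\overline\Omega$ admits a holomorphic immersion
$F$ into $\C^N$.}
\end{equation}
It holds for every bounded domain in $\C^n$, and whenever $Z$ is Stein. He
showed that a complete nontrivial expander forces $\Omega$ to be Stein and the
identity component $\Aut_0(\Omega)$ of its automorphism group to be noncompact.
He conjectured that there is no other obstruction.

\begin{conjecture}[{\cite[Conjecture~1.1]{G2}}]\label{conj}
A domain $\Omega\Subset Z$ of dimension $n\ge2$ satisfying \eqref{eq:imm}
carries a complete nontrivial expander if and only if $\Omega$ is Stein and
$\Aut_0(\Omega)$ is noncompact.
\end{conjecture}

The case $n=2$ is \cite[Corollary~1.4]{G2}. In higher dimensions the same paper
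covers convex and homogeneous domains, domains without analytic discs in the
boundary, and domains with a visibility property
\cite[Theorems~1.6 and~1.9]{G2}. It also covers all groups $\Aut_0(\Omega)$
other than $\R^p\times C$ with $C$ compact and $1\le p\le n-2$
\cite[Corollary~1.3]{G2}. This leaves open, for instance, a general bounded
pseudoconvex domain in $\C^3$ with $\Aut_0(\Omega)\simeq\R$.

We prove the conjecture and determine all the soliton fields.

\begin{theorem}\label{thm:main}
Let $\Omega\Subset Z$ be a domain of dimension $n\ge2$ satisfying
\eqref{eq:imm}, and let $Y$ be a complete real holomorphic vector field on
$\Omega$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is Stein and the flow of $Y$ has noncompact closure in
$\Aut(\Omega)$.
\item $Y$ is the field of a complete nontrivial expander.
\item For every $K>0$, each of $Y$ and $-Y$ is the field of a complete
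nontrivial expander with constant $K$.
\end{enumerate}
Conjecture~\ref{conj} is true in every dimension $n\ge2$.
\end{theorem}

\begin{corollary}\label{cor:euclid}
A bounded domain $\Omega\subset\C^n$, $n\ge2$, carries a complete nontrivial
expander if and only if it is pseudoconvex and $\Aut_0(\Omega)$ is noncompact.
\end{corollary}

Write $\Phi_s$ for the flow of $Y$. By \cite[Theorem~1.2]{G1}, which we recall
in Section~\ref{sec:prelim}, the soliton exists as soon as there is a nonzero
positive closed $(1,1)$-current $T$ with
\begin{equation}\label{eq:homog}
\Phi_s^*T=e^{Ks}T\qquad(s\in\R).
\end{equation}
The difficulty is to produce $T$. The constructions in \cite{G2} draw on the
shape of the boundary, on the Lie algebra of $\Aut_0(\Omega)$, or on a quotient
that is Stein or one-dimensional. None of these is available in general. We use
instead the following theorem, which is our main new tool.

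\begin{theorem}\label{thm:escape}
Let $\Z^k$, $k\ge1$, act by automorphisms on a connected Stein manifold
$\Omega$. Suppose that there are a bounded holomorphic map $F:\Omega\to\C^N$
and a point $z_0$ such that $dF(z_0)$ is injective and
\begin{equation}\label{eq:nonrec}
\liminf_{|s|\to\infty}|F(s\cdot z_0)-F(z_0)|>0 .
\end{equation}
Then there is a negative function $u\in\PSH(\Omega)$, $u\not\equiv-\infty$,
such that
\begin{equation}\label{eq:escape}
\sup_{z\in L}u(s\cdot z)\longrightarrow-\infty\quad\text{as }|s|\to\infty
\end{equation}
for every compact set $L\subset\Omega$. The hypothesis holds for every proper
action of $\Z^k$ on a Stein domain $\Omega\Subset Z$ satisfying \eqref{eq:imm}.
\end{theorem}

For a cyclic group acting freely and properly on a bounded Stein domain, B.-Y.
Chen \cite{Chen} suggested that a continuous function of this kind should exist,
and verified this for the ball and the bidisc. Theorem~\ref{thm:escape} gives
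the function on every such domain, but without continuity and with the value
$-\infty$ allowed. This is enough to construct currents with any positive
character.

\begin{theorem}\label{thm:currents}
Let $\Omega\Subset Z$ be a Stein domain satisfying \eqref{eq:imm}. Let
$A=\R^{k_1}\times\Z^{k_2}$, $k_1+k_2\ge1$, act properly on $\Omega$ by
automorphisms, and let $\chi:A\to(0,\infty)$ be a continuous homomorphism. Then
there is a locally bounded plurisubharmonic function $U\ge0$ with
\[
U(a\cdot z)=\chi(a)U(z)\quad(a\in A),\qquad dd^cU\ne0 .
\]
The currents $dd^cU$ arising in this way span an infinite-dimensional space.
\end{theorem}

For $A=\R^p$ with $p\ge n-1$, smooth forms with a prescribed character along a
one-parameter subgroup were found in \cite[Theorem~5.9]{G2}. We do not assert
that our currents are smooth. Theorem~\ref{thm:currents} applies in particular
to the bounded Reinhardt domains with non-Stein cyclic quotients found by
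Miebach--Oeljeklaus \cite{MO}.

Here is the idea behind Theorem~\ref{thm:escape}. To each compactly supported
continuous function $f\ge0$ we attach a capacity $\cc(f)$, the energy of the
largest plurisubharmonic function below $-f$. This capacity is invariant under
automorphisms and submodular. These two properties are all that the formal
theory of entropy requires, so $f$ has an entropy $\hh(f)$ with respect to the
action. If the conclusion of Theorem~\ref{thm:escape} failed, a small multiple
of any $f$ would be determined by the arbitrarily remote translates of another
function $g$. As in ergodic theory, this forces $\hh(f)=0$. On the other hand,
\eqref{eq:nonrec} and the commutativity of the group yield an $f$ with
$\hh(f)>0$.

Several ingredients are adapted from other settings. The energy is that of
Cegrell \cite{Ceg}. Our formula for its increments is a local form of the
differentiability theorem of Berman--Boucksom \cite{BB}, and submodularity is an
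analogue of the diamond inequality of Darvas--Di Nezza--Lu
\cite[Theorem~1.2]{DDL}. Proposition~\ref{prop:pinsker} follows the proof of
Pinsker's formula and of the Rokhlin--Sinai theorem on tail fields \cite{RS};
see \cite[Theorem~3.1]{HXY} for ordered groups. Lemma~\ref{lem:CD} is a
quantitative form of the Choquet--Deny theorem \cite{CD}, in the spirit of the
Liouville theorems for coverings due to Lyons--Sullivan \cite{LS} and Lin
\cite{Lin}. The last step, truncation followed by integration over the group,
comes from \cite[Theorem~1.5 and Proposition~3.2]{G2}.

Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:capacity} constructs the capacity. Section~\ref{sec:entropy}
develops the entropy and proves Theorem~\ref{thm:escape}.
Section~\ref{sec:solitons} proves Theorems~\ref{thm:currents}
and~\ref{thm:main}.

\section{Conventions and Preliminaries}\label{sec:prelim}

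Throughout, $\Omega$ is a connected complex manifold of dimension $n$. We put
$dd^c=2\sqrt{-1}\,\partial\bar\partial$, $\MA(u)=(dd^cu)^n$,
$f\vee g=\max\{f,g\}$ and $f_+=f\vee0$. The closure of a coordinate ball is
always contained in its chart. An action of a group $A$ is \emph{proper} if the
map $(a,z)\mapsto(z,a\cdot z)$ is proper.

\subsection{Expanders and automorphism groups}

The following results of Ganguly enter only in the proof of
Theorem~\ref{thm:main}.

\begin{theorem}[\cite{G1,G2}]\label{thm:G}
Let $\Omega\Subset Z$ be a domain of dimension $n\ge2$ satisfying
\eqref{eq:imm}. Let $Y$ be a complete real holomorphic field with flow $\Phi_s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Y$ is the field of a complete nontrivial expander, then $\Omega$ is
Stein and $\{\Phi_s\}$ has noncompact closure in $\Aut(\Omega)$
\cite[Theorem~1.1, Remarks~3.6(2) and Lemma~3.1]{G1}.
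\item Suppose that $\Omega$ is Stein, $K>0$, and some nonzero positive closed
$(1,1)$-current satisfies \eqref{eq:homog}. Then there is a complete K\"ahler
metric $\omega$ satisfying \eqref{eq:soliton} with $\Lie_Y\omega\not\equiv0$
\cite[Theorem~1.2]{G1}.
\item If $\{\Phi_s\}$ has noncompact closure, it defines a proper action of
$\R$. If $\Aut_0(\Omega)$ is noncompact, such a flow exists
\cite[Lemmas~4.1 and~4.3]{G2}.
\end{enumerate}
\end{theorem}

\subsection{The Monge--Amp\`ere operator}

We use these standard facts about bounded plurisubharmonic functions on an open
set $G\Subset\Omega$; see \cite{BT82,BT87,GZ}. They are either local or follow
from local identities and Stokes' theorem, so they hold on manifolds.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} If $u_j\to u$ uniformly, then $\MA(u_j)\to\MA(u)$ and
$u_j\MA(u_j)\to u\MA(u)$ weakly.
\item\label{P2} $\MA(u\vee v)=\MA(u)$ on the set $\{u>v\}$.
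\item\label{P3} Let $\varphi$ be a compactly supported difference of bounded
plurisubharmonic functions, and let
$\Theta=dd^cw_1\wedge\dots\wedge dd^cw_{n-1}$. Then
\[
\int v\,dd^c\varphi\wedge\Theta=\int\varphi\,dd^cv\wedge\Theta,\qquad
\int\varphi\,dd^c\varphi\wedge\Theta\le0 .
\]
\item\label{P4} If $\{u<v\}\Subset G$, then
$\int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u)$.
\item\label{P5} For each coordinate ball $B\Subset G$ there is a
plurisubharmonic $\tilde u\ge u$ with $\tilde u=u$ outside $B$,
$\tilde u\le\max_{\overline B}u$ on $B$, and $\MA(\tilde u)=0$ on $B$.
\end{enumerate}
If $u\le v$, then $\MA((u+\varepsilon)\vee v)\ge\mathbf 1_{\{u=v\}}\MA(u)$ by
\ref{P2}. Letting $\varepsilon\downarrow0$ gives the \emph{contact inequality}
\begin{equation}\label{eq:contact}
u\le v\quad\Longrightarrow\quad
\mathbf 1_{\{u=v\}}\MA(u)\le\mathbf 1_{\{u=v\}}\MA(v).
\end{equation}

Let $\cE(G)$ be the set of bounded plurisubharmonic functions $u\le0$ on $G$
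that tend to $0$ at $\partial G$ and for which $\MA(u)$ has compact support. The
\emph{energy} of $u\in\cE(G)$ is $E(u)=\int_G(-u)\MA(u)$. The next estimate is
well known, and we include its proof for manifolds.

\begin{lemma}\label{lem:energy}
If $u,v\in\cE(G)$ and $u\le v$, then
\[
(n+1)\int_G(v-u)\MA(v)\le E(u)-E(v)\le(n+1)\int_G(v-u)\MA(u).
\]
\end{lemma}

\begin{proof}
Assume first that $\varphi=v-u$ has compact support. Put
$S_j=(dd^cu)^j\wedge(dd^cv)^{n-j}$ and
$\Theta_j=(dd^cu)^j\wedge(dd^cv)^{n-1-j}$, so that
$S_{j+1}-S_j=-dd^c\varphi\wedge\Theta_j$. By \ref{P3},
\[
\int(-v)(S_{j+1}-S_j)=\int\varphi S_j,\qquad
\int\varphi S_{j+1}\ge\int\varphi S_j .
\]
The first relation gives $E(u)-E(v)=\sum_{j=0}^n\int\varphi S_j$. The second
shows that each term of this sum lies between $\int\varphi\MA(v)$ and
$\int\varphi\MA(u)$.

In general, apply this case to $u$ and $v_\varepsilon=u\vee(v-\varepsilon)$,
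which agree near $\partial G$. By \ref{P2},
\[
(n+1)\int(v-\varepsilon-u)_+\MA(v)\le E(u)-E(v_\varepsilon)
\le(n+1)\int(v-u)\MA(u).
\]
It remains to check that $E(v_\varepsilon)\to E(v)$. Since
$v_\varepsilon\to v$ uniformly, the measures
$(-v_\varepsilon)\MA(v_\varepsilon)$ converge weakly to $(-v)\MA(v)$. No mass
escapes to $\partial G$, because $\MA(v_\varepsilon)$ has the same total mass as
$\MA(u)$ by \ref{P3}, and $|v_\varepsilon|\le|u|$ tends to $0$ there.
\end{proof}

\section{A Submodular Capacity}\label{sec:capacity}

In this section $\Omega$ is Stein, and $\cC$ denotes the set of nonnegative
continuous functions on $\Omega$ with compact support.

\subsection{Envelopes}

Call an open set $G\Subset\Omega$ \emph{admissible} if it carries a negative
continuous plurisubharmonic function $\rho$ tending to $0$ at $\partial G$.
Sublevel sets of a continuous plurisubharmonic exhaustion are admissible, and
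automorphisms of $\Omega$ preserve admissibility. For $f\in\cC$ and an
admissible $G\supset\supp f$, put
\[
P_Gf=\sup\{v\in\PSH(G):v\le-f\}.
\]

\begin{lemma}\label{lem:envelope}
The function $P_Gf$ belongs to $\cE(G)$, and $\MA(P_Gf)$ is carried by
$\supp f\cap\{P_Gf=-f\}$. The number
\[
\cc_G(f)=E(P_Gf)=\int f\,\MA(P_Gf)
\]
does not increase when $G$ is enlarged.
\end{lemma}

\begin{proof}
Since $f$ is continuous, the upper semicontinuous regularization of $P_Gf$ is a
competitor, so $u=P_Gf$ is plurisubharmonic. The constant $-\max f$ and a large
multiple of $\rho$ are competitors too. Hence $u$ is bounded and tends to $0$ at
$\partial G$.

A point outside $\supp f\cap\{u=-f\}$ is the center of a coordinate ball $B$
with $\max_{\overline B}u\le\min_{\overline B}(-f)$. The function $\tilde u$ of
\ref{P5} is then a competitor. Thus $\tilde u=u$, and $\MA(u)=0$ on $B$.

If $G\subset G'$ and $u'=P_{G'}f$, then $u'\le u\le-f$ on $G$. The measure
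$\MA(u')$ is therefore carried by $G\cap\{u'=u\}$. By \eqref{eq:contact},
$\MA(u')\le\MA(u)$, and so $\cc_{G'}(f)\le\cc_G(f)$.
\end{proof}

We define the \emph{capacity} of $f\in\cC$ by
\[
\cc(f)=\inf_G\cc_G(f).
\]
It is the limit of $\cc_G(f)$ along any exhaustion of $\Omega$ by admissible
sets. From the definition, $0\le\cc(f)<\infty$ and
\begin{equation}\label{eq:invariance}
\cc(f\circ\gamma)=\cc(f),\qquad\cc(\lambda f)=\lambda^{n+1}\cc(f)
\qquad(\gamma\in\Aut(\Omega),\ \lambda\ge0).
\end{equation}

\subsection{Increments of the capacity}

\begin{proposition}\label{prop:submod}
Let $f,p,q\in\cC$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\le q$, then
\begin{equation}\label{eq:submod}
0\le\cc(f\vee q)-\cc(q)\le\cc(f\vee p)-\cc(p).
\end{equation}
\item Let $w\in\PSH(\Omega)$ be bounded, with $\sup w<0$ and $w\le-p$. If
$w+f\ge\delta>0$ on a compact set $B$, then
\[
\cc(f\vee p)-\cc(p)\ge(n+1)\,\delta\int_B\MA(w).
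\]
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove both statements for $\cc_G$, where $G$ is admissible and
contains the supports of $f$, $p$ and $q$. For $t\ge0$ put
\[
u_t=P_G\bigl(p\vee(f-t)\bigr),\qquad
\mu_p(t)=\int_{\{u_t=t-f\}}\MA(u_t).
\]
We claim that
\begin{equation}\label{eq:increment}
\cc_G(f\vee p)-\cc_G(p)=(n+1)\int_0^\infty\mu_p(t)\,dt .
\end{equation}
Let $t<t'$. Since $u_{t'}-(t'-t)$ is a competitor for $u_t$, we have
\[
0\le u_{t'}-u_t\le t'-t .
\]
On $\{u_{t'}=t'-f\}$ this difference equals $t'-t$, because $u_t\le t-f$. On
$\{u_t=-p\}$ it vanishes, because $u_{t'}\le-p$. By Lemma~\ref{lem:envelope},
$\MA(u_t)$ is carried by $\{u_t=-p\}\cup\{u_t=t-f\}$. Lemma~\ref{lem:energy}
therefore gives
\[
(n+1)(t'-t)\mu_p(t')\le E(u_t)-E(u_{t'})\le(n+1)(t'-t)\mu_p(t).
\]
In particular $\mu_p$ is nonincreasing. We have $u_0=P_G(f\vee p)$, while
$u_t=P_Gp$ and $\mu_p(t)=0$ for $t>\max f$. Passing to the limit in Riemann sums
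proves \eqref{eq:increment}.

For (i), let $u_t'=P_G(q\vee(f-t))$. Then $u_t'\le u_t\le t-f$. At a point where
$u_t'=t-f$, all three functions agree. Thus \eqref{eq:contact} gives
$0\le\mu_q(t)\le\mu_p(t)$, and \eqref{eq:increment} yields \eqref{eq:submod}.

For (ii), note that $B\subset\supp f$, and let $0\le t<\delta$. On $B$ we have
$u_t\le t-f<w$. The set $\{u_t<w\}$ is relatively compact in $G$, since
$\sup w<0$. It does not meet $\{u_t=-p\}$, since $w\le-p$. Hence, by \ref{P4},
\[
\int_B\MA(w)\le\int_{\{u_t<w\}}\MA(u_t)\le\mu_p(t).
\]
Integrate over $0\le t<\delta$ and apply \eqref{eq:increment}.
\end{proof}

\section{The Entropy of an Abelian Action}\label{sec:entropy}

Let $\Gamma=\Z^k$ act by automorphisms on the Stein manifold $\Omega$. For
$f\in\cC$ and $s\in\Gamma$ put $f_s(z)=f((-s)\cdot z)$, so that
$\supp f_s=s\cdot\supp f$. For $S\subset\Gamma$ we write $f_S$ for the family
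$\{f_s:s\in S\}$. When $S$ is finite, $f^S$ denotes its maximum.

\subsection{Conditional capacity and the remote past}

For a family $\cP\subset\cC$ define
\[
\cc(f\mid\cP)=\inf_p\bigl(\cc(f\vee p)-\cc(p)\bigr),
\]
where $p$ ranges over $0$ and the maxima of finite subfamilies of $\cP$. By
\eqref{eq:submod}, the infimum is a limit along the directed set of finite
subfamilies. It follows that $0\le\cc(f\mid\cP)\le\cc(f)$, that $\cc(f\mid\cP)$
does not increase when $\cP$ grows, and that it is continuous along increasing
unions of families. Passing to the same limit in a telescoping sum gives the
chain rule
\begin{equation}\label{eq:chain}
\cc(f\vee g\mid\cP)=\cc(f\mid\cP)+\cc(g\mid\cP\cup\{f\}).
\end{equation}
By \eqref{eq:invariance}, $\cc(f\mid\cP)$ is unchanged if $f$ and $\cP$ are
translated by the same element of $\Gamma$.

Order $\Gamma$ lexicographically and let $\Pi=\{s:s<0\}$. The \emph{entropy} of
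$f$ is
\[
\hh(f)=\cc(f\mid f_\Pi).
\]

\begin{lemma}\label{lem:mean}
For $Q_R=\{1,\dots,R\}^k$ we have
$\hh(f)=\lim_{R\to\infty}R^{-k}\cc(f^{Q_R})$.
\end{lemma}

\begin{proof}
Adding the functions $f_s$, $s\in Q_R$, in increasing order gives
\[
\cc(f^{Q_R})=\sum_{s\in Q_R}\cc\bigl(f\mid f_{\Pi\cap(Q_R-s)}\bigr).
\]
Every term lies between $\hh(f)$ and $\cc(f)$. Given $\varepsilon>0$, choose a
finite $S\subset\Pi$ with $\cc(f\mid f_S)\le\hh(f)+\varepsilon$. All but
$O(R^{k-1})$ points $s\in Q_R$ satisfy $S\subset Q_R-s$, and the corresponding
terms are at most $\hh(f)+\varepsilon$.
\end{proof}

For an integer $r\ge1$, let $H_r=\{s\in\Gamma:s_1\le-r\}$. The next result says
that the remote past of one function cannot determine another function of
positive entropy.

\begin{proposition}\label{prop:pinsker}
For all $f,g\in\cC$,
\[
\hh(f)\le\lim_{r\to\infty}\cc(f\mid g_{H_r}).
\]
\end{proposition}

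\begin{proof}
The limit exists by monotonicity. Put $\ell=\cc(g\mid f_\Gamma\cup g_\Pi)$. For
a cube $Q=Q_R$, add the functions $g_s$, $s\in Q$, to $f^Q$ in increasing order.
Each step contributes at least $\ell$, so
$\cc(f^Q\vee g^Q)\ge\cc(f^Q)+R^k\ell$. By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:pinsker1}
\hh(f\vee g)\ge\hh(f)+\ell .
\end{equation}

Now let $e=(r,0,\dots,0)$. Adding one translate of $g$ changes a capacity by at
most $\cc(g)$. Hence, for fixed $r$,
\[
\bigl|\cc(f^Q\vee g^{Q-e})-\cc(f^Q\vee g^Q)\bigr|\le2rR^{k-1}\cc(g),
\]
and Lemma~\ref{lem:mean} gives $\hh(f\vee g)=\hh(f\vee g_{-e})$. Conditioning on
$(f\vee g_{-e})_\Pi$ is the same as conditioning on $f_\Pi\cup g_{\Pi-e}$,
because each finite maximum from either family is dominated by one from the
other. We apply \eqref{eq:chain} and translate the second term by $e$:
\begin{equation}\label{eq:pinsker2}
\hh(f\vee g)=\cc\bigl(f\mid f_\Pi\cup g_{\Pi-e}\bigr)
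+\cc\bigl(g\mid f_{\{s\le e\}}\cup g_\Pi\bigr).
\end{equation}
Since $H_{r+1}\subset\Pi-e$, the first term is at most
$\cc(f\mid g_{H_{r+1}})$. As $r\to\infty$, the sets $\{s\le e\}$ increase to
$\Gamma$, so the second term tends to $\ell$. Comparing \eqref{eq:pinsker1} with
\eqref{eq:pinsker2} finishes the proof.
\end{proof}

\subsection{Positivity of the entropy}

Let $\ell^\infty=\ell^\infty(\Gamma,\C^N)$, and define the shifts
$(\tau_ax)(s)=x(s+a)$.

\begin{lemma}\label{lem:CD}
Let $x\in\ell^\infty$ satisfy $\|x\|\le1$ and $|x(a)-x(0)|\ge\eta>0$ for every
$a\ne0$. Then $x$ has positive distance from the convex hull of
$\{\tau_ax:a\ne0\}$.
\end{lemma}

\begin{proof}
Note that $\eta\le2$. Fix an integer $m>8/\eta^2$ and put
$\varepsilon=\eta/(4m)$. Suppose that $\|Mx-x\|\le\varepsilon$, where
$M=\sum_{a\ne0}\nu_a\tau_a$ is a finite convex combination. We let $M$ act on
scalar functions as well. Put
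\[
y_a=\tau_ax-x,\qquad \sigma=\sum_a\nu_a|y_a|^2 .
\]
Expanding the squares gives
\[
\sigma=M|x|^2-|x|^2-2\Re\langle Mx-x,x\rangle\le M|x|^2-|x|^2+2\varepsilon .
\]
Therefore
\begin{equation}\label{eq:CDupper}
\sum_{j=0}^{m-1}(M^j\sigma)(0)\le1+2m\varepsilon\le2 .
\end{equation}

On the other hand, $\|M^jx-x\|\le j\varepsilon$, and $M$ commutes with $\tau_a$.
Hence $\|M^jy_a-y_a\|\le2j\varepsilon\le\eta/2$ for $j<m$. Since
$|y_a(0)|\ge\eta$, Jensen's inequality gives
\[
(M^j|y_a|^2)(0)\ge|(M^jy_a)(0)|^2\ge\eta^2/4 .
\]
Averaging over $a$, we get $(M^j\sigma)(0)\ge\eta^2/4$ for $j<m$. This
contradicts \eqref{eq:CDupper}, by the choice of $m$.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $F:\Omega\to\C^N$ be holomorphic with $|F|\le1$. Suppose that $dF(z_0)$ is
injective and that $|F(a\cdot z_0)-F(z_0)|\ge\eta>0$ for every $a\ne0$. Then
there is $f\in\cC$ with $f\le1$ and $\hh(f)>0$.
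\end{proposition}

\begin{proof}
Define $X:\Omega\to\ell^\infty$ by $X(z)(s)=F(s\cdot z)$. Cauchy's estimates are
uniform in $s$, so the Taylor series of $X$ converges in norm near each point.
Thus $X$ is holomorphic. Also $\|X\|\le1$ and $X(a\cdot z)=\tau_aX(z)$.

By Lemma~\ref{lem:CD} and the Hahn--Banach theorem, there are a complex linear
functional $\Lambda$ of norm one on $\ell^\infty$ and $\varepsilon>0$ such that
the holomorphic function $\varphi=\Lambda\circ X$ satisfies
\[
|\varphi|\le1,\qquad
\Re\varphi(a\cdot z_0)\le\Re\varphi(z_0)-4\varepsilon\quad(a\ne0).
\]
The functions $z\mapsto\varphi(a\cdot z)$ are uniformly bounded, hence
equicontinuous at $z_0$. Choose an open neighborhood $V$ of $z_0$ on which
$|\varphi(a\cdot z)-\varphi(a\cdot z_0)|\le\varepsilon$ for all $a\in\Gamma$.
The function
\[
\psi=\Re\varphi-\Re\varphi(z_0)+2\varepsilon+\varepsilon|F|^2
\]
is smooth, bounded and plurisubharmonic, and it is strictly plurisubharmonic at
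$z_0$. Moreover, $\psi\ge\varepsilon$ on $V$ and $\psi\le0$ on $a\cdot V$ for
every $a\ne0$. Put $w=\kappa\psi-1$, with $\kappa>0$ so small that $\sup w<0$.

Choose $f\in\cC$ with $f\le1$, $\supp f\subset V$, and $f=1$ on a compact
neighborhood $B$ of $z_0$. Then $w+f\ge\kappa\varepsilon$ on $B$, and
$w\le-f_a$ on $\Omega$ for every $a\ne0$. Proposition~\ref{prop:submod}(ii)
applies to every finite maximum $p$ of members of $f_\Pi$, and gives
\[
\hh(f)\ge(n+1)\kappa\varepsilon\int_B\MA(w)>0 .\qedhere
\]
\end{proof}

\subsection{Plurisubharmonic functions decaying along the orbits}

For $g\in\cC$ and $r\ge1$, define
\[
v_r=\sup\{v\in\PSH(\Omega):v\le-g_s\text{ for all }s\in H_r\}.
\]
Its upper semicontinuous regularization is a competitor, so $v_r$ is
plurisubharmonic. We have $-\max g\le v_r\le v_{r+1}\le0$.

\begin{proposition}\label{prop:tail}
Under the hypotheses of Proposition~\ref{prop:positive}, $v_r\to0$ in
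$L^1_{\mathrm{loc}}(\Omega)$ for every $g\in\cC$.
\end{proposition}

\begin{proof}
Let $v_\infty$ be the upper semicontinuous regularization of $\lim v_r$. It is
plurisubharmonic and equals this limit almost everywhere, so it suffices to show
that $v_\infty\equiv0$. Suppose not. Then $v_\infty<0$ everywhere, by the
maximum principle. Take $f$ from Proposition~\ref{prop:positive}, and choose
$\lambda>0$ such that $v_\infty\le-2\lambda$ on $\supp f$.

Fix $r$. Enumerate $H_r$, and let $p_i$ be the maximum of the first $i$
functions $g_s$, $s\in H_r$. Choose an increasing exhaustion of $\Omega$ by
admissible sets $G_i\supset\supp f\cup\supp p_i$. The functions $P_{G_i}p_i$
decrease to a bounded plurisubharmonic function on $\Omega$, which is a
competitor for $v_r$. This limit is therefore at most $-2\lambda$ on $\supp f$.
Thus the compact sets
\[
\{z\in\supp f:(P_{G_i}p_i)(z)\ge-\lambda\}
\]
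decrease to the empty set, and one of them is empty. Fix such an index $i$.

For every admissible $G\supset G_i$ we have $P_Gp_i\le P_{G_i}p_i<-\lambda$ on
$\supp f$. Hence $P_Gp_i\le-\lambda f$ on $G$, which means that
$P_G(\lambda f\vee p_i)=P_Gp_i$. It follows that
$\cc(\lambda f\vee p_i)=\cc(p_i)$, and so $\cc(\lambda f\mid g_{H_r})=0$.

Since $r$ was arbitrary, Proposition~\ref{prop:pinsker} gives
$\hh(\lambda f)=0$. But $\hh(\lambda f)=\lambda^{n+1}\hh(f)>0$ by
\eqref{eq:invariance}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
We may scale $F$ so that $|F|\le1$. It suffices to prove \eqref{eq:escape} for a
subgroup $m\Z^k$, since $L$ can be replaced by the union of its translates under
finitely many coset representatives. By \eqref{eq:nonrec}, we may therefore
assume the hypotheses of Proposition~\ref{prop:positive}.

These hypotheses are preserved by permutations and sign changes of the
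coordinates of $\Z^k$. Hence Proposition~\ref{prop:tail} holds for each of the
$2k$ families of half-spaces $\{\pm s_i\le-r\}$. Fix a coordinate ball $B_0$ and
an exhaustion of $\Omega$ by compact sets $L_j$. Choose $g\in\cC$ with $g=1$ on
$L_j$, and add the $2k$ corresponding envelopes for a large $r=r_j$. This gives
a bounded plurisubharmonic function $w_j\le0$ with
\[
\int_{B_0}|w_j|\le2^{-j},\qquad
w_j\le-1\ \text{ on }s\cdot L_j\ \text{ whenever }\max_i|s_i|\ge r_j .
\]
The function $u=-1+\sum_jw_j$ is a decreasing limit of plurisubharmonic
functions and is integrable on $B_0$. It is thus negative, plurisubharmonic and
not identically $-\infty$. If $L\subset L_j$ and $J\ge1$, then $u\le-J$ on
$s\cdot L$ as soon as $\max_i|s_i|\ge\max\{r_j,\dots,r_{j+J}\}$. This proves
\eqref{eq:escape}.

For the last assertion, let $\Omega\Subset Z$ and $F$ be as in \eqref{eq:imm}.
We claim that some $z_0\in\Omega$ satisfies $F(z_0)\notin F(\partial\Omega)$.
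Write $\partial\Omega$ as a finite union of compact sets $E_i$ on each of which
$F$ is injective. Let $W\subset\Omega$ be a nonempty open set on which $F$ is
injective. If $F(W)\subset F(\partial\Omega)$, then one of the closed subsets
$W\cap F^{-1}(F(E_i))$ of $W$ contains a nonempty open set $W'$. The map
$(F|_{E_i})^{-1}\circ F:W'\to Z$ is continuous and injective. By invariance of
domain its image is open in $Z$. This is impossible, because the image lies in
$\partial\Omega$, which has empty interior. The claim follows.

If $\Z^k$ acts properly, the points $s\cdot z_0$ accumulate only on
$\partial\Omega$. Hence \eqref{eq:nonrec} holds at $z_0$. Finally, $F$ is
bounded on $\Omega$ and $dF(z_0)$ is injective.
\end{proof}

\begin{remark}
Theorem~\ref{thm:escape} does not extend to arbitrary discrete groups. For a
cocompact lattice acting on the ball, a function satisfying \eqref{eq:escape}
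would attain its maximum and hence be constant. Nor can the hypothesis on $F$
be replaced by properness of the action, as translations of $\C^n$ show.
\end{remark}

\section{Homogeneous Currents and Expanding Solitons}\label{sec:solitons}

\begin{proof}[Proof of Theorem~\ref{thm:currents}]
Apply Theorem~\ref{thm:escape} to the cocompact subgroup $\Z^{k_1+k_2}$ of $A$.
The resulting function $u$ satisfies $u(a\cdot z)\to-\infty$, locally uniformly
in $z$, as $a\to\infty$ in $A$. With $F$ as in \eqref{eq:imm}, put
\[
\psi=u+|F|^2+C,\qquad b=\psi_+ ,
\]
where the constant $C$ is so large that $W=\{\psi>0\}$ has positive measure. The
function $b$ is bounded and plurisubharmonic. For each compact
$L\subset\Omega$, it vanishes on $a\cdot L$ for all $a$ outside a compact subset
of $A$. Using Haar measure on $A$, define
\begin{equation}\label{eq:average}
U(z)=\int_A\chi(a)^{-1}\,b(a\cdot z)\,da .
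\end{equation}
Locally in $z$, this is an integral over a fixed compact subset of $A$. Hence
$U$ is nonnegative and locally bounded. It is upper semicontinuous by Fatou's
lemma and satisfies the submean inequality on analytic discs by Tonelli's
theorem, so it is plurisubharmonic. Translation invariance of $da$ gives
$U(a\cdot z)=\chi(a)U(z)$.

The function $b$ vanishes on a nonempty open set and is positive on $W$, so it
is not pluriharmonic. Choose a positive test form $\beta$ with
$\langle dd^cb,\beta\rangle>0$. Then
\[
\langle dd^cU,\beta\rangle
=\int_A\chi(a)^{-1}\langle a^*dd^cb,\beta\rangle\,da .
\]
The integrand is continuous, nonnegative, and positive at the identity.
Therefore $dd^cU\ne0$.

We turn to the dimension of the span. The orbits of $A$ are closed submanifolds.
An open orbit would be all of $\Omega$, and then $u$ would attain its maximum,
which is impossible. Every orbit thus has measure zero. Almost every point of
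$W$ has the property that all its neighborhoods meet $W$ in positive measure.
Given $m\ge2$, choose such points $z_1,\dots,z_m$ on distinct orbits. By
properness, there are compact neighborhoods $B_i$ of the $z_i$ for which the
sets $A\cdot B_i$ are closed and pairwise disjoint.

Since $|F|^2$ is strictly plurisubharmonic, we can choose smooth functions
$\theta_i\ge0$, supported in $B_i$ and positive at $z_i$, such that
$|F|^2+\theta_i$ is plurisubharmonic. Let $U_i$ be given by \eqref{eq:average}
with $(\psi+\theta_i)_+$ in place of $b$. It has all the properties proved for
$U$. The difference $U_i-U$ is nonnegative and vanishes outside $A\cdot B_i$,
in particular on a nonempty open set. By Tonelli's theorem it is positive on a
set of positive measure. It therefore does not agree almost everywhere with a
pluriharmonic function. The $m$ currents $dd^cU_i-dd^cU$ are thus nonzero and
have disjoint supports, so they are linearly independent.
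\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{thm:G}(a).

Assume (i) and fix $K>0$. By Theorem~\ref{thm:G}(c), the flow $\Phi_s$ is a
proper action of $A=\R$. Theorem~\ref{thm:currents}, applied to the characters
$\chi(s)=e^{\pm Ks}$, gives nonzero positive closed $(1,1)$-currents $T_+$ and
$T_-$ with
\[
\Phi_s^*T_+=e^{Ks}T_+,\qquad\Phi_{-s}^*T_-=e^{Ks}T_-\qquad(s\in\R).
\]
By Theorem~\ref{thm:G}(b), they yield complete nontrivial expanders with
constant $K$ and fields $Y$ and $-Y$. This proves (iii).

It remains to deduce Conjecture~\ref{conj}. If $\Omega$ is Stein and
$\Aut_0(\Omega)$ is noncompact, Theorem~\ref{thm:G}(c) provides a field
satisfying (i), and hence an expander. Conversely, the field of a complete
nontrivial expander satisfies (i). Its flow lies in the closed subgroup
$\Aut_0(\Omega)$, which must then be noncompact.
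\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
The identity map verifies \eqref{eq:imm}, and a domain in $\C^n$ is Stein if and
only if it is pseudoconvex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT82} E.~Bedford and B.~A. Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BT87} E.~Bedford and B.~A. Taylor, \emph{Fine topology, \v Silov
boundary, and $(dd^c)^n$}, J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic
sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010),
337--394.

\bibitem{Ceg} U.~Cegrell, \emph{Pluricomplex energy}, Acta Math. \textbf{180}
(1998), 187--217.

\bibitem{Chen} B.-Y. Chen, \emph{Properly discontinuous actions on bounded
domains}, arXiv:0804.0493.

\bibitem{CD} G.~Choquet and J.~Deny, \emph{Sur l'\'equation de convolution
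$\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem{DDL} T.~Darvas, E.~Di Nezza and C.~H. Lu, \emph{The metric geometry of
singularity types}, J. Reine Angew. Math. \textbf{771} (2021), 137--170;
arXiv:1909.00839.

\bibitem{G1} S.~Ganguly, \emph{Steinness and complete expanding K\"ahler--Ricci
solitons}, arXiv:2611.25227.

\bibitem{G2} S.~Ganguly, \emph{Nontrivial expanding K\"ahler--Ricci solitons and
automorphism groups of Stein domains}, arXiv:2611.31020.

\bibitem{GZ} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere
equations}, EMS Tracts in Mathematics, vol.~26, European Mathematical Society,
2017.

\bibitem{HXY} W.~Huang, L.~Xu and Y.~Yi, \emph{Asymptotic pairs, stable sets and
chaos in positive entropy systems}, arXiv:1409.0275.

\bibitem{Lin} V.~Ya. Lin, \emph{Liouville coverings of complex spaces, and
amenable groups}, Math. USSR-Sb. \textbf{60} (1988), 197--216.

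\bibitem{LS} T.~Lyons and D.~Sullivan, \emph{Function theory, random paths and
covering spaces}, J. Differential Geom. \textbf{19} (1984), 299--323.

\bibitem{MO} C.~Miebach and K.~Oeljeklaus, \emph{On proper $\R$-actions on
hyperbolic Stein surfaces}, Doc. Math. \textbf{14} (2009), 673--689.

\bibitem{MY} N.~Mok and S.-T. Yau, \emph{Completeness of the K\"ahler--Einstein
metric on bounded domains and the characterization of domains of holomorphy by
curvature conditions}, Proc. Sympos. Pure Math., vol.~39, Part~1, Amer. Math.
Soc., 1983, 41--59.

\bibitem{RS} V.~A. Rokhlin and Ya.~G. Sinai, \emph{Construction and properties
of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961),
1038--1041.

\end{thebibliography}

\end{document}
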